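\documentclass[a4paper,10pt]{amsart}
\usepackage[hmargin=30mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kr}{\mathfrak{r}}

\title[Superdecomposable pure-injective modules]{Superdecomposable pure-injective modules over commutative noetherian rings and orders}
\author{Claude}
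\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all commutative noetherian rings that have no superdecomposable pure-injective module. They are the finite products of Dedekind domains, artinian principal ideal rings, local rings of length three, and Gorenstein local rings of length four. We also prove that a semiprime Noether algebra has no such module precisely when it is hereditary. In both cases these are exactly the rings whose Krull--Gabriel dimension is defined. There is no hypothesis on the cardinality, the characteristic, or the residue fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonzero module is called \emph{superdecomposable} if none of its direct summands is indecomposable. Such modules are the only obstruction to describing pure-injective modules by multiplicities of indecomposable ones. Indeed, every pure-injective module is the direct sum of the pure-injective envelope of a direct sum of indecomposables and a module that is zero or superdecomposable (\cite[Theorem~4.4.2]{Pre09}). The second summand vanishes for abelian groups, by Kaplansky's description of algebraically compact groups, and more generally over Dedekind domains. Deciding for which rings it vanishes is a basic problem in the model theory of modules; see \cite{Zie84}, \cite[Chapter~8]{JL89}, and \cite[\S7.3]{Pre09}.

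Ziegler \cite{Zie84} proved that no superdecomposable pure-injective module exists when the lattice of pp-formulas has width, which is the case when the Krull--Gabriel dimension of the ring is defined. He proved the converse for width over countable rings. Most existence results for rings of tame type rely on this converse, and therefore need countability. This is how Puninski \cite{Pun04} treated string algebras, Puninski, Puninskaya, and Toffalori \cite{PPT06} treated integral group rings of finite groups, and Harland and Prest \cite{HP15} treated tubular algebras. An explicit example over a string algebra was given in \cite{Pun08}.

For commutative noetherian rings, the closest earlier work is that of Puninskaya and Toffalori \cite{PT08}. They studied the rings that are tame in the sense of Klingler and Levy \cite{KL01}, and showed that width and Krull--Gabriel dimension are undefined in most cases. Our first result settles the existence problem for all commutative noetherian rings. We write $\KG(R)$ for the Krull--Gabriel dimension.

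\begin{theorem}\label{intro.Comm}
For a commutative noetherian ring $R$, the following are equivalent:
\begin{enumerate}
\item There is no superdecomposable pure-injective $R$-module.
\item $\KG(R)$ is defined.
\item $\KG(R)\leq 2$.
\item $R$ is a finite product of Dedekind domains, artinian principal ideal rings, local rings of length $3$, and Gorenstein local rings of length $4$.
\end{enumerate}
If they fail, then some quotient ring of $R$ of length at most $5$ has a superdecomposable pure-injective module.
\end{theorem}

Our second result concerns \emph{Noether algebras}, that is, module-finite algebras over commutative noetherian rings.

\begin{theorem}\label{intro.Order}
For a semiprime Noether algebra $A$, the following are equivalent:
\begin{enumerate}
\item There is no superdecomposable pure-injective right $A$-module.
\item $\KG(A)$ is defined.
\item $\KG(A)\leq 2$.
\item $A$ is hereditary.
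\end{enumerate}
\end{theorem}

In particular, Ziegler's converse holds for both classes of rings without countability. We do not classify arbitrary Noether algebras, but we obtain a necessary condition for them. We also extend the existence theorem of \cite{PPT06} to other coefficient rings, including the $p$-adic integers.

\begin{corollary}\label{intro.Cor}
\begin{enumerate}
\item If a Noether algebra has no superdecomposable pure-injective right module, then its quotient by the nilradical is hereditary.
\item Let $R$ be a Dedekind domain of characteristic zero and $G$ a finite group. Then $RG$ has a superdecomposable pure-injective module if and only if $|G|$ is not invertible in $R$.
\end{enumerate}
\end{corollary}

The proofs do not use the classification of modules in \cite{KL01}. We measure pp-definable subgroups by their asymptotic length along a sequence of finite length modules, and show that a pp-pair which can be cut into arbitrarily small pieces yields a superdecomposable module. The sequences we use approach an irrational slope, an idea that appears for tubular algebras in \cite{HP15}.

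Section~\ref{sec.Prelim} fixes notation for functor categories, and Section~\ref{sec.Crit} proves the criterion just mentioned. In Section~\ref{sec.Cubic} we apply it to three kinds of short local rings, using vector bundles on a singular cubic curve. In Section~\ref{sec.Order} we apply it to non-hereditary orders, by gluing lattices along a Sturmian word. Section~\ref{sec.KG} gives the upper bounds for the Krull--Gabriel dimension, and Section~\ref{sec.Proofs} assembles the main results.

\section{Preliminaries}\label{sec.Prelim}

Let $A$ be a Noether algebra over a commutative noetherian ring $R$. We denote by $\md A$ the category of finitely generated right $A$-modules, and by $\ell$ the length over $R$. The facts recalled in this section can be found in \cite[Chapters~7, 10, 12, 13, and 18]{Pre09}.

\subsection{Finitely presented functors}

Let $(\md A,\mathrm{Ab})$ be the Grothendieck category of additive functors, and let $\cF(A)$ be its abelian subcategory of finitely presented functors. A finitely generated subfunctor of an object of $\cF(A)$ belongs to $\cF(A)$. The objects of $\cF(A)$ are the functors given by pp-pairs. They send modules of finite length to $R$-modules of finite length.

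By a theorem of Gruson and Jensen, $N\mapsto -\otimes_A N$ is an equivalence from the pure-injective left $A$-modules to the injective objects of $(\md A,\mathrm{Ab})$. There is also an exact duality $d$ between $\cF(A)$ and $\cF(A^{\mathrm{op}})$, called \emph{elementary duality}, with $d\Hom_A(X,-)\cong X\otimes_A-$.

\subsection{Krull--Gabriel dimension}

Put $\cF_{-1}:=0$. Let $\cF_{\alpha+1}\subseteq\cF(A)$ consist of the objects that have finite length in $\cF(A)/\cF_\alpha$, and take unions at limit ordinals. The \emph{Krull--Gabriel dimension} of an object is the least $\alpha$ such that it lies in $\cF_\alpha$, and $\KG(A)$ is the least $\alpha$ with $\cF_\alpha=\cF(A)$, if there is one. It equals the dimension of the forgetful functor.

The dimension of an object is the m-dimension of its lattice of finitely presented subfunctors. Hence it is preserved by $d$, and it does not increase under surjective homomorphisms of these lattices.

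\begin{theorem}[\cite{Zie84}]\label{Ziegler}
If $\KG(A)$ is defined, then $A$ has no superdecomposable pure-injective module on either side.
\end{theorem}

\subsection{Definable families}\label{subsec.Def}

Suppose that $R$ is local with residue field $k$, and let $\Lambda$ be a finitely generated $k$-algebra. A sequence $(X_j)$ of $\Lambda$-modules is \emph{definable} in a sequence $(M_j)$ of $R$-modules if the $k$-vector space $X_j$ is the value at $M_j$ of a pp-pair, and the graphs of the generators of $\Lambda$ are given by pp-formulas, all independent of $j$. By substitution, every pp-formula in one variable over $\Lambda$ then gives a finitely presented subfunctor of this pp-pair, whose value at $M_j$ is the subgroup defined in $X_j$. Definability is transitive.

\section{A criterion for superdecomposability}\label{sec.Crit}

A function $\lambda$ from the objects of $\cF(A)$ to $[0,\infty]$ is \emph{additive} if $\lambda(0)=0$ and it is additive on short exact sequences; compare \cite{CB94}. Our examples have the form
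\begin{equation}\label{eq.lambda}
\lambda(G)=\lim_{j\to\omega}\frac{\ell(G(M_j))}{r_j},
\end{equation}
where the $M_j$ have finite length, the $r_j$ are positive numbers, and $\omega$ is a nonprincipal ultrafilter.

\begin{proposition}\label{Criterion}
Let $\lambda$ be additive and let $U\in\cF(A)$ satisfy $\lambda(U)=1$.
\begin{enumerate}
\item Suppose that for every $\varepsilon>0$ there are finitely many finitely presented subfunctors $U_i\subseteq U$ with $\lambda(\bigcap_iU_i)=0$ and $\lambda(U/U_i)\leq\varepsilon$. Then there is a superdecomposable pure-injective left $A$-module.
\item Suppose that for every $\varepsilon>0$ there are finitely many finitely presented subfunctors $U_i\subseteq U$ with $\lambda(U/\sum_iU_i)=0$ and $\lambda(U_i)\leq\varepsilon$. Then there is a superdecomposable pure-injective right $A$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The finitely generated subfunctors $G\subseteq U$ with $\lambda(G)=0$ form a directed family. Let $Z$ be its union. A finitely generated subfunctor lies in $Z$ exactly when $\lambda$ vanishes on it, so $U/Z\neq0$. We claim that $U/Z$ has no uniform subfunctor.

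Otherwise there is a finitely generated $G\subseteq U$ such that $\lambda(G)>0$ and $(G+Z)/Z$ is uniform. Choose the $U_i$ for some $\varepsilon<\lambda(G)$, and put $G_i:=G\cap U_i$. Then $\lambda(G_i)>0$, so each $(G_i+Z)/Z$ is nonzero. By uniformity, $\bigcap_i(G_i+Z)$ contains a finitely generated $H$ with $\lambda(H)>0$. There is a finitely generated $Z_0\subseteq Z$ with $H\subseteq G_i+Z_0$ for all $i$. Thus $\lambda(H/(H\cap G_i))\leq\lambda(Z_0)=0$, and
\[
\lambda(H)=\lambda\Big(H\cap\bigcap_iG_i\Big)\leq\lambda\Big(\bigcap_iU_i\Big)=0,
\]
a contradiction.

An indecomposable injective object is uniform. So the injective envelope of $U/Z$ has no indecomposable summand, and the corresponding pure-injective module is superdecomposable.

(2): Apply (1) to $A^{\mathrm{op}}$, the function $\lambda\circ d$, and the subfunctors $d(U/U_i)$ of $dU$.
\end{proof}

\section{Short local rings and vector bundles on a cubic curve}\label{sec.Cubic}

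Let $k$ be any field and let $u,w\in k$. Put $q(t):=t^2-ut-w$ and $K:=k[t]/(q)$. We allow $q$ to be reducible or inseparable. Let $C$ be the projective plane cubic with affine equation
\[
\eta^2-u\xi\eta-w\xi^2=\xi^3.
\]
Its normalization $\nu\colon\mathbb{P}^1\to C$ is given by $\xi=q(t)$ and $\eta=tq(t)$. The affine coordinate ring is $k+q(t)k[t]$, so $C$ is obtained by pinching $D:=\operatorname{Spec}K$ to a rational point $o$. In other words, there is an exact sequence
\begin{equation}\label{eq.pinch}
0\to\cO_C\to\nu_*\cO_{\mathbb{P}^1}\oplus k\to K\to0.
\end{equation}
The dualizing sheaf of $C$ is $\cO_C$, and $\chi(E)=\deg E$ for every vector bundle $E$. The ample line bundle $\cL:=\cO_C(2\infty)$ is generated by the sections $1$ and $\xi$, and $H^1(\cL)=0$.

\subsection{A sequence of simple bundles}

Call a vector bundle $E$ \emph{regular} if $H^1(E\otimes\cL^{-1})=0$. The sequence $0\to\cL^{-1}\to\cO_C^2\to\cL\to0$ shows, for any bundle $G$ with $H^1(G)=0$, that
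\begin{equation}\label{eq.pencil}
H^1(G\otimes\cL)=0\quad\text{and}\quad H^0(G\otimes\cL)^2\to H^0(G\otimes\cL^2)\text{ is surjective.}
\end{equation}
Hence, for regular $E$, we have $H^1(E)=0$ and $\bigoplus_{i\geq0}H^0(E\otimes\cL^i)$ is generated in degree zero. So $E$ is globally generated, and we can define vector bundles
\[
Z_E:=\Ker(H^0(E)\otimes\cO_C\to E),\qquad\Phi(E):=Z_E\otimes\cL^3.
\]
Up to a shift and a line bundle, $\Phi$ is the twist functor of $\cO_C$ in the sense of \cite{ST01}. We verify the properties we need directly.

\begin{lemma}\label{Twist}
The functor $\Phi$ is a fully faithful endofunctor of the category of regular bundles, and it preserves fiberwise injective morphisms. Moreover, $\Hom(Z_E,\cO_C)\cong H^0(E)^*$.
\end{lemma}

\begin{proof}
The group $H^1(Z_E\otimes\cL)$ is the cokernel of $H^0(E)\otimes H^0(\cL)\to H^0(E\otimes\cL)$, which vanishes by \eqref{eq.pencil}. Hence $H^1(Z_E\otimes\cL^2)=0$, and $\Phi(E)$ is regular.

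The restriction map $H^0(E)^*\to\Hom(Z_E,\cO_C)$ has kernel $\Hom(E,\cO_C)\cong H^1(E)^*=0$. Its cokernel is the kernel of $\Ext^1(E,\cO_C)\to\Ext^1(H^0(E)\otimes\cO_C,\cO_C)$. The latter map is Serre dual to the identity of $H^0(E)$, so the restriction map is bijective. Consequently every morphism $Z_E\to Z_{E'}$ is induced by a unique linear map $H^0(E)\to H^0(E')$, and hence by a unique morphism $E\to E'$.

If $E\to E'$ is fiberwise injective, then $H^0(E)\to H^0(E')$ is injective. So $Z_E\to H^0(E')\otimes\cO_C$ is fiberwise injective, and it factors through $Z_{E'}$.
\end{proof}

Put $E_j:=\Phi^j(\cL^3)$, and let $r_j$ and $d_j$ be its rank and degree. Then $r_{j+1}=d_j-r_j$ and $d_{j+1}=6r_{j+1}-d_j$, so
\begin{equation}\label{eq.ranks}
r_0=1,\quad r_1=5,\quad r_{j+2}=4r_{j+1}-r_j,\quad r_{j+1}>3r_j.
\end{equation}
By Lemma~\ref{Twist}, $\End(E_j)=k$, and the inclusion $E_1\subseteq E_0^6$ gives fiberwise injective morphisms $E_{j+1}\to E_j^6$. For $j>n$, the same lemma gives
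\begin{equation}\label{eq.hom}
\dim\Hom(E_j,E_n)=\dim\Hom(E_{j-n},E_0)=d_{j-n-1}\leq2r_{j-n}\leq2\cdot3^{-n}r_j.
\end{equation}

\subsection{Graded modules}

We now translate these bundles into linear algebra through the normalization, as in \cite{DG01} and \cite{BD11}.

\begin{proposition}\label{Graded}
There are graded modules $X_j=X_j^0\oplus X_j^1\oplus X_j^2$ $(j\geq1)$ over $k[x,y]/(x^2-uxy-wy^2)$, of finite dimension, with the following properties. All homomorphisms are of degree zero.
\begin{enumerate}
\item $\dim X_j^1=r_j$, and $\dim\Hom(X_j,X_n)\leq2\cdot3^{-n}r_j$ for $j>n$.
\item For $j>n$, no nonzero element of $X_j^1$ is killed by all homomorphisms $X_j\to X_n$.
\item $X_j$ is generated in degree zero.
\item If $(u,w)=(1,0)$, then the operators $\alpha:=x$ and $\beta:=x-y$ on $X_j$ satisfy $\im\alpha=\Ker\beta$ and $\im\beta=\Ker\alpha$.
\end{enumerate}
\end{proposition}

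\begin{proof}
By \eqref{eq.pinch}, a morphism $E\to E'$ of bundles is the same as a morphism $\nu^*E\to\nu^*E'$ together with a $k$-linear map between the fibers at $o$, such that the two agree over $D$.

The bundle $\nu^*E_j$ is a direct sum of line bundles. If two of their degrees differed by at least $2$, there would be a nonzero morphism between them vanishing on $D$, and thus a nonzero nilpotent endomorphism of $E_j$. So the degrees differ by at most $1$. Since $d_j=5r_j-r_{j-1}$, there is a canonical exact sequence
\[
0\to\cO(5)\otimes X_j^0\to\nu^*E_j\to\cO(4)\otimes X_j^2\to0
\]
with $\dim X_j^2=r_{j-1}$. Let $X_j^1$ be the fiber of $E_j$ at $o$. Trivializing $\cO(1)$ on the affine line and restricting to $D$, we obtain an exact sequence of $K$-modules
\begin{equation}\label{eq.seq}
0\to K\otimes X_j^0\xrightarrow{i_0+ti_1}K\otimes X_j^1\xrightarrow{p_0+tp_1}K\otimes X_j^2\to0,
\end{equation}
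where $i_0,i_1,p_0,p_1$ are $k$-linear.

A morphism $E_j\to E_n$ gives a triple $(f^0,f^1,f^2)$ of $k$-linear maps compatible with \eqref{eq.seq}. This assignment is bijective. Indeed, after we split the two sequences on $\mathbb{P}^1$, the map $K\otimes f^1$ is triangular with diagonal entries $f^0$ and $f^2$. Its remaining entry lies in $\Hom_k(X_j^2,X_n^0)\otimes K$, and it extends uniquely to $\mathbb{P}^1$ because $H^0(\cO(1))\to K$ is bijective.

Let $x$ act by $i_0+ui_1$ on $X_j^0$ and by $-p_0$ on $X_j^1$, and let $y$ act by $i_1$ and $p_1$. Since \eqref{eq.seq} is a complex,
\[
p_0i_0+wp_1i_1=0,\qquad p_0i_1+p_1i_0+up_1i_1=0.
\]
These equations give $xy=yx$ and $x^2-uxy-wy^2=0$. The homomorphisms of the resulting graded modules are exactly the triples above. So (1) follows from \eqref{eq.hom}, and (2) follows from the fiberwise injective morphisms $E_{j+1}\to E_j^6$.

(3): Since $p_0+tp_1$ is surjective, $X_j^1$ generates $X_j^2$. As $r_j>2r_{j-1}$, there is a nonzero $v\in\Ker p_0\cap\Ker p_1$. If a linear form $\varphi$ on $X_j^1$ kills $i_0X_j^0+i_1X_j^0$, then $(0,\varphi(-)v,0)$ is a noninvertible endomorphism of $X_j$. Since $\End(X_j)=k$, we get $\varphi=0$.

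(4): In this case $K=k\times k$, and the claim is the exactness of \eqref{eq.seq} at $t=0$ and at $t=1$.
\end{proof}

\subsection{Three kinds of local rings}

\begin{proposition}\label{Short}
Let $(R,\km,k)$ be a commutative artinian local ring with $\km^3=0$, satisfying one of the following:
\begin{enumerate}
\item $\dim_k\km/\km^2=\dim_k\km^2=2$.
\item $\km^2=0$ and $\dim_k\km=3$.
\item $\km$ is minimally generated by $x,y$, with $y\km=0$ and $x^2\neq0$.
\end{enumerate}
Then $R$ has a superdecomposable pure-injective module.
\end{proposition}

\begin{proof}
Regard the $X_j$ of Proposition~\ref{Graded} as modules over the path algebra $\Lambda$ of the quiver $\bullet\rightrightarrows\bullet\rightrightarrows\bullet$. We first show that it suffices to make $(X_j)$ definable in a sequence $(M_j)$ of $R$-modules of finite length, for some choice of $(u,w)$.

Define $\lambda$ by \eqref{eq.lambda}, and let $U\in\cF(R)$ be the pp-pair that defines $X_j^1$. Then $\lambda(U)=1$. Fix $n$, and let $\varphi$ run through a basis of $(X_n^1)^*$. For a $\Lambda$-module $X$, the kernel of
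\[
X^1\to X_n^*\otimes_\Lambda X,\qquad v\mapsto\varphi\otimes v,
\]
is defined by a pp-formula. It therefore gives a finitely presented subfunctor $U_\varphi\subseteq U$. The $k$-dual of $X_n^*\otimes_\Lambda X$ is $\Hom_\Lambda(X,X_n)$, and the pairing sends $(\varphi\otimes v,f)$ to $\varphi(f(v))$. Thus Proposition~\ref{Graded}(1) and (2) give $\lambda(U/U_\varphi)\leq2\cdot3^{-n}$ and $\lambda(\bigcap_\varphi U_\varphi)=0$. So Proposition~\ref{Criterion}(1) applies. It remains to construct the $M_j$; we drop the index $j$.

\emph{Case} (1). The associated graded ring of $R$ is $k[x,y]$ modulo all cubic forms and one nonzero quadratic form. After a change of basis and scaling, this form is $x^2-uxy-wy^2$. Let $F$ be a free $R$-module with $F/\km F=X^0$. By Proposition~\ref{Graded}(3), $X$ is the quotient of $\operatorname{gr}F$ by a graded submodule $Y^1\oplus Y^2$. Let $Y\subseteq F$ be generated by $Y^2\subseteq\km^2F$ and by lifts of a basis of $Y^1$. Since $\km^3=0$, we have $Y\cap\km^2F=Y^2$. Hence $M:=F/Y$ satisfies $\operatorname{gr}M\cong X$, and $\operatorname{gr}M$ is definable in $M$.

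In the other two cases, take $(u,w)=(1,0)$. Let $W$ be the vector space underlying $X$, with the operators $\alpha$ and $\beta$ of Proposition~\ref{Graded}(4). By Proposition~\ref{Graded}(3), $X$ is the associated graded module of $W$ for the ideal $(\alpha,\beta)$. So it suffices to define $(W,\alpha,\beta)$ in an $R$-module.

\emph{Case} (2). Let $x,y,z$ be a basis of $\km$, and let $F$ be free with $F/\km F=W$. Let $M$ be the quotient of $F$ by the elements $xv-z\alpha(v)$ and $yv-z\beta(v)$ for $v\in W$. Then $W\cong zM$. The operators are defined by $\alpha(zm)=xm$ and $\beta(zm)=ym$ for $m\in M$.

\emph{Case} (3). Put $B:=\im\alpha$ and $B':=\im\beta$. Let
\[
F:=R^{\dim B}\oplus(R/\km^2)^{\dim B'},
\]
so that $F/\km F=B\oplus B'$. Then $\soc F=F_x\oplus F_y$, where $F_y:=yF\cong B\oplus B'$ and
\[
F_x:=(x^2R)^{\dim B}\oplus x(R/\km^2)^{\dim B'}\cong B\oplus B'.
\]
Choose an isomorphism $\mu\colon F_x\to W$ that is the inclusion on $B$ and a section of $\beta$ on $B'$. Choose an isomorphism $\mu'\colon F_y\to W$ that is a section of $\alpha$ on $B$ and the inclusion on $B'$. Both exist by Proposition~\ref{Graded}(4). Let $M$ be the quotient of $F$ by the kernel of $\mu+\mu'\colon\soc F\to W$. Then $W$ is identified with $yM$.

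If $m\in M$ has class $(b,b')$ modulo $\km M$, then $ym=\mu'(b,b')$ and $x^2m=b$. Hence $\alpha(ym)=x^2m$. If $x^2m=0$, then $ym=b'$ and $xm=\mu(b_1,b')$ for some $b_1\in B$, and every pair $(b_1,b')$ occurs in this way. Hence $\beta$ is defined by $\beta(xm)=ym$ for those $m$ with $x^2m=0$.
\end{proof}

\section{Gluing lattices over non-hereditary orders}\label{sec.Order}

Throughout this section, $R$ is a henselian noetherian local ring of dimension one with a parameter $\pi$. We let $A$ be a Noether $R$-algebra that is not hereditary, such that $\pi$ is a non-zero-divisor on $A$ and $Q:=A[\pi^{-1}]$ is semisimple.

A \emph{lattice} is a finitely generated right $A$-module on which $\pi$ acts injectively. We regard a lattice $X$ as a full lattice in the $Q$-module $X[\pi^{-1}]$. Every group $\Ext_A^1(X,Y)$ between lattices is killed by a power of $\pi$.

Let $V$ be a simple $Q$-module. Call $a\in\End_Q(V)$ \emph{integral} if it preserves a full lattice. Then $R[a]$ is a domain that is finite over $R$, so it is local. Call $a$ a \emph{unit} if it is integral and invertible in $R[a]$. If $a$ is integral but not a unit, then some power of $a$ lies in $\pi R[a]$. If $a$ is a unit, then $\pi^{-1}a$ is not integral, since otherwise $\pi^{-1}$ would be.

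\subsection{Extensions of lattices}

The first lemma is the standard lifting argument that goes back to Maranda \cite{Mar53}.

\begin{lemma}\label{Lift}
Let $X,Y$ be lattices with $\pi^c\Ext_A^1(X,Y)=0$. For every homomorphism $f\colon X\to Y[\pi^{-1}]/Y$, there is a $Q$-linear map $F\colon X[\pi^{-1}]\to Y[\pi^{-1}]$ that agrees with $f$ on $X$ modulo $\pi^{-c}Y$.
\end{lemma}

\begin{proof}
The map $\pi^cf$ lifts to a map $X\to Y[\pi^{-1}]$. Divide this lift by $\pi^c$.
\end{proof}

\begin{lemma}\label{TwoLattices}
There are simple $Q$-modules $V,W$ and full lattices $T,T'\subseteq V\oplus W$ such that neither of the following sequences splits:
\[
0\to T\cap W\to T\to\pr_VT\to0,\qquad0\to T'\cap V\to T'\to\pr_WT'\to0.
\]
\end{lemma}

\begin{proof}
Some right ideal is not projective, so $\Ext^1_A$ is nonzero on some pair of lattices. Every lattice has a finite filtration whose factors are lattices in simple $Q$-modules. So $\Ext^1_A$ is nonzero on a pair of these, and this gives $T$.

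If $V\cong W$, obtain $T'$ from $T$ by exchanging the summands. Otherwise take $T':=T$. A complement of $T\cap V$ in $T$ would then lie in $W$, and the first sequence would split.
\end{proof}

\begin{lemma}\label{Link}
Let $F$ be an endomorphism of $T$, with diagonal entries $a\in\End_Q(V)$ and $d\in\End_Q(W)$. Assume that its entry $b\colon W\to V$ maps $\pr_WT$ into $T\cap V$. Then $a$ preserves $\pr_VT$, the entry $d$ is integral, and $a$ is a unit if and only if $d$ is. The same holds for $T'$ with $V$ and $W$ exchanged.
\end{lemma}

\begin{proof}
By assumption $b\circ\pr_W$ is an endomorphism of $T$, so we may subtract it and assume $b=0$. Then $F$ is an endomorphism of the first sequence in Lemma~\ref{TwoLattices}. Its class $e\neq0$ satisfies $ea=de$, and hence $ea^N=d^Ne$ for all $N$. A unit acts bijectively on the $\Ext$ group, whereas an integral non-unit acts nilpotently. The claim follows.
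\end{proof}

Put $L:=\pr_VT$ and $L':=\pr_WT$. Multiplying $T'$ by a power of $\pi$, we may assume $T'\subseteq L\oplus L'$. Fix $c\geq1$ such that
\[
\pi^c(L\oplus L')\subseteq T\cap T'
\]
and such that $\pi^c$ kills $\Ext_A^1(L,L)$ and $\Ext_A^1(T,T'\oplus(T'\cap V)\oplus(T'\cap W))$.

\subsection{Modules attached to a Sturmian word}

The following construction is modeled on the string modules of Gelfand and Ponomarev \cite{GP68}. Fix an irrational number $\theta\in(0,1)$. For $i\in\mathbb{Z}$, put
\[
s_i:=\lfloor(i+1)\theta\rfloor-\lfloor i\theta\rfloor\in\{0,1\},\qquad x_i:=i\theta-\lfloor i\theta\rfloor.
\]
Take copies $V_i$ of $V$ and $W_i$ of $W$. Let $T_i\subseteq V_i\oplus W_i$ be a copy of $T$, and let $T'_i\subseteq V_{i+1}\oplus W_i$ be a copy of $T'$. Let $\Delta$ be the automorphism of $\bigoplus_i(V_i\oplus W_i)$ given by
\[
\Delta|_{V_i}=\pi^{4c+2+s_{i-1}},\qquad\Delta|_{W_i}=\pi^{2c+s_i}.
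\]
For a finite interval $I=[p,q]\subseteq\mathbb{Z}$, define
\[
P_I:=\bigoplus_{i\in I}T_i,\qquad P'_I:=\Delta\Big(\bigoplus_{i\in\mathbb{Z}}T'_i\Big)\cap\bigoplus_{i\in I}(V_i\oplus W_i),\qquad E_I:=\bigoplus_{i\in I}(L\oplus L').
\]
The lattice $\Delta^{-1}P'_I$ is the direct sum of the $T'_i$ for $p\leq i<q$, together with $T'_{p-1}\cap V_p$ and $T'_q\cap W_q$. Both $P_I$ and $\Delta^{-1}P'_I$ lie between $\pi^cE_I$ and $E_I$. In particular, $P'_I\subseteq\pi^cP_I$. Put
\[
N_I:=P_I/P'_I.
\]
This is a module over the Artin algebra $\overline{A}:=A/\pi^{5c+3}A$, and it depends only on the word $s_{p-1}\cdots s_q$. An inclusion $I\subseteq J$ induces a homomorphism $N_I\to N_J$.

Let $f\colon N_I\to N_J$ be any homomorphism. By Lemma~\ref{Lift}, there is a $Q$-linear map $F$ that agrees with $f$ on $P_I$ modulo $\pi^{-c}P'_J$. Since $\pi^{-c}P'_J\subseteq P_J$, we have $F(P_I)\subseteq P_J$. Since $\pi^{-c}P'_I\subseteq P_I$ and $f$ preserves $\pi^c$-torsion, we have $F(\pi^{-c}P'_I)\subseteq\pi^{-c}P'_J$, that is, $F(P'_I)\subseteq P'_J$. Denote the entries of $F$ by
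\[
a_{ji}\colon V_i\to V_j,\quad b_{ji}\colon W_i\to V_j,\quad g_{ji}\colon V_i\to W_j,\quad d_{ji}\colon W_i\to W_j.
\]

\begin{lemma}\label{Propagate}
We have $b_{ji}L'\subseteq\pi^{c+1}L$ and $a_{ji}\in\End_A(L)$. If $a_{ji}$ is a unit, then the following hold:
\begin{enumerate}
\item If $i+1\in I$ and $j+1\in J$, then $s_i\geq s_j$. In case of equality, $a_{j+1,i+1}$ is a unit.
\item If $i-1\in I$ and $j-1\in J$, then $s_{i-1}\geq s_{j-1}$. In case of equality, $a_{j-1,i-1}$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $F$ and $F':=\Delta^{-1}F\Delta$ map $\pi^cE_I$ into $E_J$. The entry $W_i\to V_j$ of $F'$ is $\pi^{-2c-2+s_i-s_{j-1}}b_{ji}$, so $b_{ji}L'\subseteq\pi^{c+1}L$. The entry $V_i\to W_j$ of $F'$ is $\pi^{2c+2+s_{i-1}-s_j}g_{ji}$, so it maps $L$ into $\pi^{c+1}L'$.

Hence Lemma~\ref{Link} applies to the component $T_i\to T_j$ of $F$. It shows that $a_{ji}\in\End_A(L)$, and that $a_{ji}$ is a unit if and only if $d_{ji}$ is. When $i,i+1\in I$ and $j,j+1\in J$, it also applies to the component $T'_i\to T'_j$ of $F'$. The diagonal entries of this component are
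\[
\pi^{s_i-s_j}a_{j+1,i+1}\quad\text{and}\quad\pi^{s_i-s_j}d_{ji}.
\]
So these are integral, and one is a unit if and only if the other is. If $a_{ji}$ is a unit, then so is $d_{ji}$, and integrality forces $s_i\geq s_j$. This gives (1). The same argument for $T'_{i-1}\to T'_{j-1}$ gives (2).
\end{proof}

Given $\varepsilon>0$, choose $\rho$ such that each of the sets $\{x_1,\dots,x_\rho\}$ and $\{x_{-1},\dots,x_{-\rho}\}$ meets every open subinterval of $[0,1]$ of length $\varepsilon$.

\begin{lemma}\label{Close}
Suppose that $[i-\rho,i+\rho]\subseteq I$ and $[j-\rho,j+\rho]\subseteq J$. If $a_{ji}$ is a unit, then $|x_i-x_j|\leq\varepsilon$.
\end{lemma}

\begin{proof}
For $l\geq1$ we have
\[
s_i+\dots+s_{i+l-1}=\lfloor x_i+l\theta\rfloor,\qquad s_{i-1}+\dots+s_{i-l}=-\lfloor x_i-l\theta\rfloor.
\]
Assume $|x_i-x_j|>\varepsilon$. By the choice of $\rho$, there is a least $l\leq\rho$ with $\lfloor x_i+l\theta\rfloor\neq\lfloor x_j+l\theta\rfloor$. Repeated use of Lemma~\ref{Propagate}(1) gives $s_{i+l-1}>s_{j+l-1}$, so $x_i>x_j$.

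Likewise, there is a least $l\leq\rho$ with $\lfloor x_i-l\theta\rfloor\neq\lfloor x_j-l\theta\rfloor$. Lemma~\ref{Propagate}(2) gives $s_{i-l}>s_{j-l}$, so $x_i<x_j$. This is a contradiction.
\end{proof}

\subsection{A functor that detects units}

The ring $\End_A(L)$ is finite over $R$ and has no nontrivial idempotents, so it is local. Its radical $\kr$ contains $\pi$ and consists of the non-units. Put $\Sigma:=L/\kr L$, which is nonzero by Nakayama's lemma.

\begin{lemma}\label{Sort}
There is a functor $U\in\cF(\overline{A})$ such that $U(N_I)=\bigoplus_{i\in I}\Sigma$ and $U(f)$ is induced by the matrix $(a_{ji})$, for every $f\colon N_I\to N_J$.
\end{lemma}

\begin{proof}
Write $M[\pi^n]$ for the kernel of $\pi^n$ on $M$, and put
\[
H(M):=M/(M[\pi^{3c+1}]+\pi^{c+1}M),\qquad\overline{L}:=L/\pi^{c+1}L.
\]
The lattice $\pi^{-3c-1}P'_I$ contains $\bigoplus_{i\in I}L'$, and its projection to $\bigoplus_{i\in I}V_i$ lies in $\bigoplus_{i\in I}\pi^{c+1}L$. So this projection identifies $H(N_I)$ with $\bigoplus_{i\in I}\overline{L}$. Both $\pi^{-c}P'_J$ and the images $b_{ji}L'$ project into $\bigoplus_{j\in J}\pi^{c+1}L$. Hence $H(f)$ is induced by $(a_{ji})$.

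By Lemma~\ref{Lift}, every endomorphism of $\overline{L}$ agrees modulo $\pi$ with an endomorphism of $L$. It therefore preserves $\kr\overline{L}$. Let $\tau(M)$ be the sum of the submodules $h(\kr\overline{L})$ over all $h\colon\overline{L}\to M$. Then $\tau$ is a finitely generated subfunctor of the forgetful functor, and $\tau(\overline{L})=\kr\overline{L}$. So $U(M):=H(M)/\tau(H(M))$ is given by a pp-pair and has the required properties.
\end{proof}

\begin{proposition}\label{NonHereditary}
The Artin algebra $\overline{A}$ has a superdecomposable pure-injective right module.
\end{proposition}

\begin{proof}
Define $\lambda$ by \eqref{eq.lambda}, using the modules $N_{[1,r]}$ and the denominators $r\,\ell(\Sigma)$. Then $\lambda(U)=1$. Fix $\varepsilon>0$ and choose $\rho$ as above. For $i\in\mathbb{Z}$, let $U_i\subseteq U$ be the subfunctor generated by the $i$th summand of $U(N_{[i-\rho,i+\rho]})$. It is finitely generated and depends only on a word of length $2\rho+2$. So there are only finitely many distinct $U_i$.

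If $\rho<j\leq r-\rho$, the map $N_{[j-\rho,j+\rho]}\to N_{[1,r]}$ shows that $U_j(N_{[1,r]})$ contains the $j$th summand of $U(N_{[1,r]})$. Hence $\lambda(U/\sum_iU_i)=0$.

Non-units act as zero on $\Sigma$. So Lemmas~\ref{Close} and \ref{Sort} show that $U_i(N_{[1,r]})$ is contained in the sum of those summands whose index $j$ satisfies $j\leq\rho$, or $j>r-\rho$, or $|x_j-x_i|\leq\varepsilon$. The sequence $(x_j)$ is equidistributed in $[0,1]$, so $\lambda(U_i)\leq2\varepsilon$. Now apply Proposition~\ref{Criterion}(2).
\end{proof}

\section{Rings of Krull--Gabriel dimension at most two}\label{sec.KG}

The bounds in this section are essentially known; see \cite{Gei85} and \cite{Pre98}. We include the reductions in the generality we need.

We use two structure theorems from \cite[Chapters~5 and 6]{MR01}. A semiprime hereditary noetherian ring is a finite product of prime rings. Over a hereditary noetherian prime ring, every proper quotient ring is artinian serial, and every finitely generated module is the direct sum of a projective module and a torsion module.

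\begin{proposition}\label{Hereditary}
If $A$ is a semiprime hereditary Noether algebra, then $\KG(A)\leq2$.
\end{proposition}

\begin{proof}
We may assume that $A$ is prime and not artinian. Let $Q$ be the simple artinian ring obtained by inverting all nonzero central elements $\pi$.

Let $S$ be a simple module. If $X$ is finitely generated and indecomposable and $S\to X$ is nonzero, then $X$ is uniserial with socle $S$. Any two such modules lie in the injective envelope of $S$ over some serial ring $A/\pi A$, which is uniserial. So the map from $S$ to the longer one factors through the map to the shorter one. Consequently, the nonzero finitely generated subfunctors of $\Hom_A(S,-)$ form a descending chain of type at most $\omega$, and $\Hom_A(S,-)\in\cF_1$.

By induction on length, $\Hom_A(A/\pi A,-)\in\cF_1$. Elementary duality and the same argument for left modules give $-\otimes_AA/\pi A\in\cF_1$. The modules on which all these functors vanish are the $Q$-modules. Hence the quotient of $\cF(A)$ by the Serre subcategory they generate is $\cF(Q)$, in which every object has finite length. Thus $\cF_2=\cF(A)$.
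\end{proof}

\begin{proposition}\label{Artinian}
Let $(R,\km,k)$ be a commutative artinian local ring that is a principal ideal ring, or has length $3$, or is Gorenstein of length $4$. Then $\KG(R)\leq2$.
\end{proposition}

\begin{proof}
Over an Artin algebra, a finitely presented functor has finite length exactly when it is nonzero on only finitely many indecomposable modules up to isomorphism. So an artinian principal ideal ring has dimension zero.

Suppose that $R$ has length $3$ and is not a principal ideal ring. Then $\km^2=0$ and $\dim_k\km=2$. Let $\Lambda$ be the Kronecker algebra over $k$, for which $\KG(\Lambda)=2$ by \cite{Gei85}. The functor
\[
\Psi\colon\md R\to\md\Lambda,\qquad M\mapsto(M/\km M\rightrightarrows\km M),
\]
is full, as one sees by lifting to projective covers. Composition with $\Psi$ is an exact functor $\cF(\Lambda)\to\cF(R)$. By fullness, every finitely generated subfunctor of $G\circ\Psi$ has the form $G'\circ\Psi$, where $G'\subseteq G$ is generated by the same elements. So the dimension of $G\circ\Psi$ is at most that of $G$. Taking for $G$ the evaluations at the two vertices, we see that $M\mapsto M/\km M$ and $M\mapsto\km M$ lie in $\cF_2$. Therefore so does the forgetful functor.

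Finally, let $R$ be Gorenstein of length $4$. Every indecomposable finitely generated module other than $R$ is a module over $R':=R/\soc R$. So the kernel of the Serre quotient functor $\cF(R)\to\cF(R')$ consists of objects of finite length, and an object has finite length if and only if its image does. The two categories thus have the same quotient by objects of finite length. Since $R'$ has length $3$, we get $\KG(R)\leq2$.
\end{proof}

\section{Classification theorems}\label{sec.Proofs}

A superdecomposable pure-injective module over a quotient ring remains so over the original ring. In both main theorems, (3)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(1) is Theorem~\ref{Ziegler}, and (4)$\Rightarrow$(3) follows from Propositions~\ref{Hereditary} and \ref{Artinian}. It remains to prove (1)$\Rightarrow$(4).

\begin{proof}[Proof of Theorem~\ref{intro.Comm}]
The rings in Proposition~\ref{Short} have length $4$ or $5$. So it suffices to show that (4) holds if none of them is a quotient of $R$. Let $\km$ be a maximal ideal, and put $h_i:=\dim_{R/\km}\km^i/\km^{i+1}$. Then $h_1\leq2$, as case (2) of that proposition is excluded. If $h_1\leq1$, then $R_\km$ is a discrete valuation ring or an artinian principal ideal ring.

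Suppose $h_1=2$. Then $h_2\leq1$, as case (1) is excluded. If $h_2=0$, then $R_\km$ has length $3$. If $h_2=1$, multiplication gives a symmetric bilinear form $B$ on $\km/\km^2$. It is nondegenerate, as case (3) is excluded. For a linear form $\varphi$ on $\km^3/\km^4$, there is a linear form $\psi$ on $\km/\km^2$ with
\[
\varphi(abc)=\psi(a)B(b,c)=\psi(b)B(a,c)
\]
for all $a,b,c\in\km/\km^2$. Choose $b\neq0$ in the kernel of $\psi$, and choose $c$ with $B(b,c)\neq0$. This gives $\psi=0$, so $\varphi=0$. Hence $h_3=0$, and $R_\km$ is Gorenstein of length $4$.

A maximal ideal with artinian localization is an isolated point of $\operatorname{Spec}R$. There are finitely many of these, and their local rings split off as direct factors. All localizations of the remaining factor at maximal ideals are discrete valuation rings, so it is a finite product of Dedekind domains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro.Order}]
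Let $A$ be a semiprime Noether $R$-algebra that is not hereditary. We show that some artinian quotient of $A$ has a superdecomposable pure-injective right module.

Choose a maximal ideal $\km$ of $R$ such that $A_\km$ is not hereditary, and let $R^h$ be the henselization of $R_\km$. By faithful flatness, $A\otimes_RR^h$ is not hereditary. It is semiprime, because $R\to R^h$ is flat and its fibers are finite products of separable field extensions. Its artinian quotients are quotients of the rings $A/\km^nA$. We may therefore assume that $R$ is henselian local and, replacing $R$ by its image, that $R\subseteq A$. Then $\dim R\geq1$, since $A$ is not semisimple.

Suppose $\dim R\geq2$. There are infinitely many primes $\mathfrak{p}$ with $\dim R/\mathfrak{p}=1$, and over each lies a prime ideal of $A$. Since $A$ has only finitely many maximal ideals, two of these prime ideals, say $P_1$ and $P_2$, are contained in the same maximal ideal. The semiprime ring $A/(P_1\cap P_2)$ is not a product of prime rings, so it is not hereditary. Replacing $A$ by this ring and $R$ by its image, we may assume $\dim R=1$.

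A minimal prime ideal of $A$ that is also maximal splits off a simple artinian factor. Discard these factors. A parameter $\pi$ of $R$ then lies in no minimal prime of $A$, so it is a non-zero-divisor on $A$. The ring $A[\pi^{-1}]$ is semiprime and artinian, hence semisimple. Proposition~\ref{NonHereditary} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro.Cor}]
For (1), apply Theorem~\ref{intro.Order} to the quotient by the nilradical.

For (2), note that $RG$ is semiprime. If $|G|$ is invertible in $R$, then $RG$ is separable over $R$, and hence hereditary. Conversely, if $RG$ is hereditary, then the trivial module $R$ is projective, being isomorphic to a right ideal. This forces $|G|$ to be invertible. So the claim follows from Theorem~\ref{intro.Order}.
\end{proof}

\begin{thebibliography}{PPT06}

\bibitem[BD11]{BD11}
I.~Burban and Yu.~Drozd, \emph{Tilting on non-commutative rational projective curves}, Math. Ann. \textbf{351} (2011), 665--709.

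\bibitem[CB94]{CB94}
W.~Crawley-Boevey, \emph{Additive functions on locally finitely presented Grothendieck categories}, Comm. Algebra \textbf{22} (1994), 1629--1639.

\bibitem[DG01]{DG01}
Yu.~Drozd and G.-M.~Greuel, \emph{Tame and wild projective curves and classification of vector bundles}, J. Algebra \textbf{246} (2001), 1--54.

\bibitem[Gei85]{Gei85}
W.~Geigle, \emph{The Krull--Gabriel dimension of the representation theory of a tame hereditary Artin algebra and applications to the structure of exact sequences}, Manuscripta Math. \textbf{54} (1985), 83--106.

\bibitem[GP68]{GP68}
I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem[HP15]{HP15}
R.~Harland and M.~Prest, \emph{Modules with irrational slope over tubular algebras}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 695--720.

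\bibitem[JL89]{JL89}
C.~U.~Jensen and H.~Lenzing, \emph{Model theoretic algebra}, Gordon and Breach, New York, 1989.

\bibitem[KL01]{KL01}
L.~Klingler and L.~S.~Levy, \emph{Representation type of commutative Noetherian rings I, II}, Pacific J. Math. \textbf{200} (2001), 345--386 and 387--483.

\bibitem[Mar53]{Mar53}
J.-M.~Maranda, \emph{On $\mathfrak{P}$-adic integral representations of finite groups}, Canad. J. Math. \textbf{5} (1953), 344--355.

\bibitem[MR01]{MR01}
J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, revised ed., American Mathematical Society, Providence, RI, 2001.

\bibitem[PPT06]{PPT06}
G.~Puninski, V.~Puninskaya, and C.~Toffalori, \emph{Superdecomposable pure-injective modules and integral group rings}, J. London Math. Soc. (2) \textbf{73} (2006), 48--64.

\bibitem[Pre98]{Pre98}
M.~Prest, \emph{Ziegler spectra of tame hereditary algebras}, J. Algebra \textbf{207} (1998), 146--164.

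\bibitem[Pre09]{Pre09}
M.~Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, Cambridge, 2009.

\bibitem[PT08]{PT08}
V.~Puninskaya and C.~Toffalori, \emph{Superdecomposable pure injective modules over commutative Noetherian rings}, J. Algebra Appl. \textbf{7} (2008), 809--830.

\bibitem[Pun04]{Pun04}
G.~Puninski, \emph{Superdecomposable pure-injective modules exist over some string algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1891--1898.

\bibitem[Pun08]{Pun08}
G.~Puninski, \emph{How to construct a `concrete' superdecomposable pure-injective module over a string algebra}, J. Pure Appl. Algebra \textbf{212} (2008), 704--717.

\bibitem[ST01]{ST01}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Zie84]{Zie84}
M.~Ziegler, \emph{Model theory of modules}, Ann. Pure Appl. Logic \textbf{26} (1984), 149--213.

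\end{thebibliography}

\end{document}
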